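\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sstr}{\mathsf{sstr}}
\newcommand{\str}{\mathsf{str}}
\newcommand{\intdeg}{\mathsf{intdeg}}
\newcommand{\cube}{\{0,1\}^n}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{Stifled Functions and Linear Program Feasibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix $2k+1$ hyperplanes in general position in $\R^k$, and let the input choose one side of each. Moran and Rashtchian proved that depth-$d$ $AC^0[p]$ circuits need $\exp(\Omega(k^{1/2d}))$ gates to decide whether the chosen halfspaces have a common point. We give a simpler proof. It rests on a property that this problem shares with majority: any $k+1$ input bits can be set so as to force either answer. Given this property, a standard one-paragraph argument rules out low-degree approximations over every field. The proof needs no Hilbert function, no Sandwich Theorem and no count of the feasible inputs. We also show how our one algebraic lemma recovers the Hilbert function bounds of Moran and Rashtchian.
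\end{abstract}

\section{Introduction}
Small constant-depth circuits agree with low-degree polynomials on most inputs. This discovery of Razborov~\cite{Raz87} and Smolensky~\cite{Smo87} turns a circuit lower bound into a question about polynomials. For parity and majority, the question can be answered by working with an explicit description of the function. Functions that come from geometry need not have a convenient description, and for them one wants a criterion that can be read off from the geometry.

Moran and Rashtchian~\cite{MR16} treated one such family. An arrangement of hyperplanes is fixed, each input bit gives the direction of one inequality, and the output says whether the resulting linear program is feasible. Their main complexity-theoretic theorem says that this function is hard for $AC^0[p]$, for every arrangement of $2k+1$ hyperplanes in general position in $\R^k$.

Their proof, the only one we know of, studies the set $S$ of feasible inputs in four stages. First, it bounds the Hilbert function of an arbitrary subset of the cube from both sides, in terms of shattered and strongly shattered sets. Second, it determines these two families for $S$. Third, it computes $|S|$ from the Sandwich Theorem. Fourth, it inserts $|S|$ and the Hilbert function of $S$ into an inequality of Smolensky~\cite{Smo93}, whose proof takes two further lemmas about ranks.

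We treat the feasible and the infeasible inputs alike. Any $k+1$ of the inequalities can be directed so that they contradict each other. They can also be directed toward the point where the other $k$ hyperplanes meet, and then the program is feasible whatever the other $k$ bits are. Consequently, no nonzero multilinear polynomial of degree at most $k$ vanishes on all feasible inputs, or on all infeasible inputs. But a good approximation, multiplied by a polynomial that vanishes at its errors, would produce one. Of the four stages above, this leaves a shortened second stage and one observation from the first. The third disappears, and the fourth is replaced by the fact that a homogeneous linear system with more unknowns than equations has a nonzero solution.

The individual tools are known, and we credit each where it appears. Our contribution is to notice that the feasibility function has this two-sided forcing property and that nothing else about it is needed.

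Section~\ref{sec:results} contains the statements and their history. Section~\ref{sec:algebra} contains the algebra, and Section~\ref{sec:lp} contains the geometry and the circuit lower bound. Appendix~\ref{app:rs} gives the usual construction of approximating polynomials, which~\cite{MR16} also relies on, so that the whole proof can be checked here.

\subsection{Preliminaries}
Let $\F$ be any field. Each function $\cube\to\F$ is given by exactly one multilinear polynomial, and we identify the two. Polynomials are reduced using $x_i^2=x_i$, which never raises the degree. Write $x_I=\prod_{i\in I}x_i$. The number of multilinear monomials of degree at most $t$ is
\[ \binom{n}{\leq t}=\sum_{0\leq j\leq t}\binom nj , \]
which is zero for $t<0$.

For $I\subseteq[n]$, an \emph{$I$-subcube} is a subset of $\cube$ obtained by fixing all coordinates outside $I$ and leaving those in $I$ free. The next definition is due to Chattopadhyay, Mande, Sanyal and Sherif~\cite{CMSS23}, who introduced it to prove lifting theorems for parity decision trees.

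\begin{defn}
Let $0\leq r\leq n$. A function $f:\cube\to\{0,1\}$ is {\bf $r$-stifled} if, for every $I\subseteq[n]$ with $|I|\leq r$, each of $f^{-1}(0)$ and $f^{-1}(1)$ contains an $I$-subcube.
\end{defn}
\noindent
It is enough to check sets of size exactly $r$, since we may always fix more coordinates. For example, majority on $2k+1$ bits is $k$-stifled.

\section{Our Results}\label{sec:results}
We state the circuit lower bound first, then the approximation bounds behind it, and last the bounds on the Hilbert function.

\subsection{Linear Program Feasibility}
Let $\cH$ be an arrangement of $n$ hyperplanes in $\R^k$, where $n>k\geq 1$. The $i$th hyperplane is the zero set of an affine function
\[ g_i(z)=\langle u_i,z\rangle-b_i . \]
As in~\cite[Appendix C]{MR16}, the arrangement is in \emph{general position} if any $k$ of the normals $u_i$ are linearly independent and no $k+1$ of the hyperplanes share a point. An input $x\in\cube$ stands for the system
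\[ g_i(z)>0 \ \text{ if } x_i=1, \qquad\qquad g_i(z)<0 \ \text{ if } x_i=0 \qquad\qquad (i\in[n]). \]
Put $f_\cH(x)=1$ if the system has a solution $z\in\R^k$, and $f_\cH(x)=0$ otherwise.\footnote{The inputs in~\cite{MR16} are the signs $2x_i-1$, except in characteristic two, where bits are used. Outside characteristic two this change of variables preserves degrees.}

For instance, take $k=1$ and $g_i(z)=z-i$ for $i=1,2,3$. The feasible inputs are $000$, $100$, $110$ and $111$. Whatever $x_2$ is, the choice $(x_1,x_3)=(1,0)$ is feasible and the choice $(x_1,x_3)=(0,1)$ is not.

Our goal is the following theorem.

\begin{theorem}[{\cite[Theorem 2.1]{MR16}}]\label{thm:circuit}
Let $p$ be a prime, and let $\cH$ consist of $2k+1$ hyperplanes in general position in $\R^k$. Then every depth-$d$ $AC^0[p]$ circuit for $f_\cH$ has $\exp(\Omega(k^{1/2d}))$ gates.
\end{theorem}
\noindent
The proof is in Section~\ref{sec:lp}.

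\subsection{Low-Degree Polynomial Approximations}
Moran and Rashtchian derive Theorem~\ref{thm:circuit} from an approximation bound that holds over all fields \cite[Theorem 4.1]{MR16}. We recover that bound too, with the constant $1$ in place of their $10$.

\begin{theorem}\label{thm:approx}
Let $\cH$ consist of $n=2k+1$ hyperplanes in general position in $\R^k$, and let $t\geq0$ be an integer. If $P\in\F[x_1,\ldots,x_n]$ has degree at most $t$, then for uniform $x\in\cube$,
\[ \Pr_x[P(x)\neq f_\cH(x)]\ \geq\ 2^{-n}\binom{n}{\leq k-t}\ \geq\ \frac12-\frac{t}{\sqrt n}. \]
\end{theorem}
\noindent
We will see in Section~\ref{sec:lp} that $f_\cH$ is $k$-stifled. The first inequality is then a case of the following criterion, proved in Section~\ref{sec:stifled}.

\begin{theorem}\label{thm:stifled}
Let $f:\cube\to\{0,1\}$ be $r$-stifled, and let $t\geq 0$ be an integer. Every polynomial over $\F$ of degree at most $t$ differs from $f$ on at least $\binom{n}{\leq r-t}$ inputs.
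\end{theorem}

The device behind this criterion is to multiply an approximation by a polynomial that vanishes at its errors. It was used by Aspnes, Beigel, Furst and Rudich~\cite{ABFR94}, and it is part of the method of certifying polynomials, which Kopparty and Srinivasan~\cite{KS18} apply to majority and approximate majority. Over $\F_2$, Carlet, Dalai, Gupta and Maitra~\cite{CDGM06} obtain the same binomial sum for every function of algebraic immunity greater than $r$. In that language, stifling is a combinatorial guarantee of high algebraic immunity over all fields at once.

\subsection{Hilbert Function Bounds}
The main technical theorem of~\cite{MR16} plays no part in our proof of Theorem~\ref{thm:circuit}, but it takes only one more paragraph. Let $C\subseteq\cube$ be nonempty. The \emph{Hilbert function} $h_d(C,\F)$ is the dimension of the span of the functions $x_I|_C$ with $|I|\leq d$. The \emph{interpolation degree} $\intdeg(C)$ is the least $d\geq0$ with $h_d(C,\F)=|C|$. A set $I$ is \emph{shattered} if every pattern in $\{0,1\}^I$ extends to a point of $C$. It is \emph{strongly shattered} if $C$ contains an $I$-subcube. These two families are denoted $\str(C)$ and $\sstr(C)$.

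\begin{theorem}[{\cite[Theorem 2.2]{MR16}}]\label{thm:hilbert}
For every nonempty $C\subseteq\cube$ and every $d\geq0$,
\[ |\{I\in\sstr(C):|I|\leq d\}|\ \leq\ h_d(C,\F)\ \leq\ |\{I\in\str(C):|I|\leq d\}|, \]
and
\[ \max_{I\in\sstr(C)}|I|\ \leq\ \intdeg(C)\ \leq\ \max_{I\in\str(C)}|I| . \]
\end{theorem}
\noindent
The case $d=n$ is the Sandwich Theorem. In Section~\ref{sec:hilbert} we read all four inequalities off a single basis. That argument is the method of standard monomials (see~\cite{ARS02,RM11,GGHNY24}) without its terminology, and we claim no new idea for it.

\section{Polynomials on Subcubes}\label{sec:algebra}
Both proofs in this section use one folklore observation. It is an easy case of Alon's Combinatorial Nullstellensatz~\cite{Alo99}, it appears inside the proof of~\cite[Lemma 3.1]{MR16}, and Chang and Fang~\cite{CF25} develop further consequences of it.

\begin{lemma}\label{lem:top}
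Let $x_I$ be a monomial of largest degree in a nonzero multilinear polynomial $R$. Then every $I$-subcube contains a point at which $R$ is nonzero.
\end{lemma}
\begin{proof}
No other monomial of $R$ is divisible by $x_I$, so fixing the variables outside $I$ leaves the coefficient of $x_I$ unchanged. The result is a nonzero multilinear polynomial, and hence a nonzero function on the subcube.
\end{proof}

\subsection{Stifled Functions Are Hard to Approximate}\label{sec:stifled}

\begin{proof}[Proof of Theorem~\ref{thm:stifled}]
Let $P$ have degree at most $t$, let $E=\{x: P(x)\neq f(x)\}$, and suppose that $|E|<\binom{n}{\leq r-t}$. Vanishing at a point is one homogeneous linear condition on the coefficients of a polynomial. So some nonzero multilinear $Q$ of degree at most $r-t$ vanishes on $E$. At each point of the cube either $Q=0$ or $P=f$, and therefore
\[ QP \ \text{ vanishes on } f^{-1}(0), \qquad\qquad Q(1-P) \ \text{ vanishes on } f^{-1}(1). \]
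Both products have degree at most $r$, and both sets contain an $I$-subcube for every $I$ with $|I|\leq r$. By Lemma~\ref{lem:top}, both products are zero on the whole cube. Their sum is $Q$, a contradiction.
\end{proof}

\subsection{Bounding the Hilbert Function with One Basis}\label{sec:hilbert}
This subsection is not used later.

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
List the multilinear monomials in order of nondecreasing degree. Let $B$ be the family of sets $I$ such that $x_I|_C$ is not a linear combination of earlier monomials restricted to $C$. In each initial segment of the list, the monomials indexed by $B$ form a basis for the span of that segment on $C$. Hence
\[ h_d(C,\F)=|\{I\in B:|I|\leq d\}| \qquad\text{and}\qquad \intdeg(C)=\max_{I\in B}|I| , \]
and it suffices to show that $\sstr(C)\subseteq B\subseteq\str(C)$. Now $I\notin B$ exactly when some multilinear polynomial with last monomial $x_I$ vanishes on $C$. If $I\in\sstr(C)$, then Lemma~\ref{lem:top} says that there is no such polynomial. If $I\notin\str(C)$, then $C$ misses a pattern $a\in\{0,1\}^I$, and $\prod_{i\in I}(x_i+a_i-1)$ is such a polynomial.
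\end{proof}

\section{Feasibility Is Hard for $AC^0[p]$}\label{sec:lp}
All the geometry is in the next lemma. Its first half is the linear dependence argument familiar from VC theory~\cite{Dud78}. Its second half looks near a vertex of the arrangement, as does~\cite[Lemma C.2]{MR16}. See G\"artner and Welzl~\cite{GW94} for the wider VC theory of arrangements.

\begin{lemma}\label{lem:geometry}
If $\cH$ consists of $n=2k+1$ hyperplanes in general position in $\R^k$, then $f_\cH$ is $k$-stifled.
\end{lemma}
\begin{proof}
Let $|I|=k$ and $J=[n]\setminus I$, so that $|J|=k+1$. We fix the bits in $J$ in two ways.

\smallskip\noindent\emph{Forcing the value $0$.}
The $k+1$ normals $u_j\in\R^k$ with $j\in J$ are linearly dependent. So there are reals $\lambda_j$, not all zero, for which $\sum_{j\in J}\lambda_jg_j$ is a constant function. After negating the $\lambda_j$ if necessary, the constant is at most $0$. Set $x_j=1$ if $\lambda_j>0$, and $x_j=0$ otherwise. At a solution $z$, every term $\lambda_jg_j(z)$ with $\lambda_j\neq0$ would be positive. So there is no solution.

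\smallskip\noindent\emph{Forcing the value $1$.}
The normals indexed by $I$ are independent, so $z\mapsto(g_i(z))_{i\in I}$ is an affine bijection from $\R^k$ to $\R^I$. Let $v$ be the point that it sends to the origin. No $k+1$ hyperplanes meet, so $g_j(v)\neq0$ for all $j\in J$. Set each $x_j$ so that $v$ satisfies the $j$th inequality. These strict inequalities hold throughout some ball around $v$. The image of the ball is a neighborhood of the origin, and so it meets every open orthant of $\R^I$. Thus the ball contains a solution for every choice of the bits in $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Lemma~\ref{lem:geometry} and Theorem~\ref{thm:stifled} give the first inequality. For the second, the sum $\binom{n}{\leq k-t}$ is obtained from $\binom{n}{\leq k}=2^{n-1}$ by dropping at most $t$ terms, each at most $2^n/\sqrt n$.\footnote{This is the usual estimate for the largest binomial coefficient: $2^{-n}\binom nk=\prod_{i=1}^{k+1}\frac{2i-1}{2i}$, and the square of this product is at most $\prod_{i=1}^{k+1}\frac{2i-1}{2i+1}=\frac1{n+2}$.}
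\end{proof}

It remains to pass from polynomials to circuits. An $AC^0[p]$ circuit has NOT gates and unbounded fan-in AND, OR and $\mathrm{MOD}_p$ gates. We use the following standard lemma, proved in Appendix~\ref{app:rs}.

\begin{lemma}[\cite{Raz87,Smo87}]\label{lem:rs}
Suppose that $f:\cube\to\{0,1\}$ has an $AC^0[p]$ circuit of depth $d$ with $s$ gates. For each integer $\ell\geq1$, some polynomial $P$ over $\F_p$ of degree at most $((p-1)\ell)^d$ satisfies $\Pr_x[P(x)\neq f(x)]\leq s\,p^{-\ell}$ for uniform $x$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:circuit}]
Let $n=2k+1$, and take a circuit for $f_\cH$ of depth $d\geq1$ with $s\geq1$ gates. With $\ell=\lceil\log_p(4s)\rceil$, the polynomial of Lemma~\ref{lem:rs} has error at most $1/4$. Theorem~\ref{thm:approx} then gives $((p-1)\ell)^d\geq\sqrt n/4$. Therefore
\[ \log_p(4s)+1\ >\ \ell\ \geq\ \frac{n^{1/2d}}{4(p-1)}, \]
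and so $s\geq\exp(\Omega(k^{1/2d}))$.
\end{proof}

\section{Conclusion}
Feasibility with $2k+1$ constraints in $k$ variables is hard for the same reason as majority: every set of more than half of the inputs can dictate the output. Once this is observed for both output values, the lower bound of Moran and Rashtchian follows from a single dimension count.

\subsection{Open Directions}
For any $n>k$, the proof of Lemma~\ref{lem:geometry} shows that $f_\cH$ is $\min\{k,\,n-k-1\}$-stifled. When $n$ is far from $2k$, this property alone does not imply hardness. For $n=3k$, Ajtai's approximate majority circuits~\cite{Ajt83} have polynomial size and constant depth, accept all inputs of weight at least $2k$, and reject all inputs of weight at most $k$. They therefore compute $k$-stifled functions. Does every arrangement of $3k$ hyperplanes in general position in $\R^k$ nevertheless give a function that is hard for $AC^0[p]$? A proof would have to use more of the geometry than ours does.

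\appendix

\section{Proof of the Razborov--Smolensky Lemma}\label{app:rs}
We recall the construction from~\cite{Raz87,Smo87}. A $\mathrm{MOD}_p$ gate outputs $1$ when the sum of its inputs is not divisible by $p$.

\begin{proof}[Proof of Lemma~\ref{lem:rs}]
Replace each gate by a polynomial over $\F_p$ in its inputs $y_1,\ldots,y_m$. For NOT use $1-y_1$, and for $\mathrm{MOD}_p$ use $(y_1+\cdots+y_m)^{p-1}$. Both are exact on boolean inputs. For OR use
\[ 1-\prod_{j=1}^{\ell}\Bigl(1-\Bigl(\sum_{i=1}^m c_{ij}y_i\Bigr)^{p-1}\Bigr), \]
where the $c_{ij}\in\F_p$ are uniform and independent. If $y=0$, the value is $0$. For any other fixed $y\in\{0,1\}^m$, the $\ell$ inner sums are uniform and independent. The value is then $1$ unless they all vanish, which happens with probability $p^{-\ell}$. For AND, use the identity $\mathrm{AND}(y)=1-\mathrm{OR}(1-y_1,\ldots,1-y_m)$.

Each gate polynomial has degree at most $(p-1)\ell$, so their composition $P$ has degree at most $((p-1)\ell)^d$. Fix an input $x$. If every gate polynomial is correct on the values that enter its gate in the original circuit, then $P(x)=f(x)$. Those values do not depend on the random coefficients, so a union bound gives $\Pr[P(x)\neq f(x)]\leq s\,p^{-\ell}$. Averaging over $x$, some choice of the coefficients errs on at most an $s\,p^{-\ell}$ fraction of the inputs.
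\end{proof}

\end{document}
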